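\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{{\bf k}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
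\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Determinantal ideals of tensors and the characteristic of the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double determinantal ideals bound the ranks of two flattenings of a tensor, and they are prime and Cohen-Macaulay over every field. Bounding the ranks of all flattenings gives the subspace varieties. In characteristic zero these are normal and Cohen-Macaulay, and their ideals are generated by minors. We show that all three properties fail in every positive characteristic $p$, already for three flattenings, and we find the exact threshold. If the ranks $u_1,\dots,u_n$ are less than $p$, the variety is Cohen-Macaulay if and only if $\sum(u_i-1)\le 2p-3$. For ranks $(u,u,u)$ and $p\ge5$ it is Cohen-Macaulay if and only if $3u\le 2p$. As a consequence, for $u\ge2$ the minors of three flattenings are not a Gr\"obner basis for any monomial order over any field.
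\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to determine how far the characteristic-free theory of determinantal ideals extends from matrices to tensors.

We first recall the classical case. Let $\kk$ be an algebraically closed field of characteristic $p\ge0$. The $(u+1)$-minors of a matrix of independent variables generate a prime ideal, and the quotient ring is normal and Cohen-Macaulay \cite{HE}. The minors form a Gr\"obner basis, and the initial ideal comes from a shellable complex of nonintersecting paths. None of this depends on $p$, although the higher Betti numbers do \cite{Hashimoto}. We refer to \cite{BCRV,Weyman} for this theory.

Much of the picture survives when each variable is shared by two matrices. A double determinantal ideal is generated by minors of two flattenings of a tensor of order three, and a bipartite determinantal ideal is the analogue for a bipartite quiver. By work of Fieldsteel and Klein \cite{FK}, Illian and Li \cite{IL}, and Li \cite{Li}, over any field these ideals are prime and Cohen-Macaulay, their natural generators form a Gr\"obner basis, and the initial complex is a shellable ball whose facets are the concurrent vertex maps. The natural next step is to let each variable be shared by three or more matrices.

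\begin{definition}
Let $n\ge2$, and let $\mm=(m_1,\dots,m_n)$ and $\uu=(u_1,\dots,u_n)$ satisfy $1\le u_i<m_i$. Let $X=(x_{j_1\cdots j_n})$ be an $m_1\times\cdots\times m_n$ array of independent variables. Its $i$-th \emph{flattening} $A_i$ is the matrix whose rows are indexed by $j_i$ and whose columns are indexed by the other indices. Let $J_{\mm,\uu}\subset\kk[X]$ be the ideal generated by the $(u_i+1)$-minors of $A_i$ for $i=1,\dots,n$. These minors are its \emph{natural generators}. Let $I_{\mm,\uu}$ be the radical of $J_{\mm,\uu}$. The variety $Y_{\mm,\uu}={\rm Spec}\,\kk[X]/I_{\mm,\uu}$ is the \emph{subspace variety}, or the variety of tensors of multilinear (Tucker) rank at most $\uu$. We put
$$h(\uu):=\sum_{i=1}^n(u_i-1).$$
\end{definition}

Landsberg and Weyman \cite{LW} proved that for $p=0$ one has $J_{\mm,\uu}=I_{\mm,\uu}$, and that $Y_{\mm,\uu}$ is normal with rational singularities, hence Cohen-Macaulay. L\H{o}rincz \cite{Lorincz} extended the geometric method to positive characteristic in the presence of good filtrations. His results show that $Y_{\mm,\uu}$ is strongly $F$-regular when $p$ is large compared with $\mm$, for instance when $p>m_1\cdots m_n$.One might expect, as for one and two flattenings, that no restriction on $p$ is needed. The smallest example already shows otherwise.

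\begin{example}\label{eg:333}
Let $\mm=(3,3,3)$ and $\uu=(2,2,2)$, so that $Y_{\mm,\uu}$ is the cone over the secant variety of $\mathbb P^2\times\mathbb P^2\times\mathbb P^2$. Consider the $36$ monomials $\prod_{t=1}^3x_{g_1(t)g_2(t)g_3(t)}$ with $g_i\in S_3$. They are indexed by the pairs $(\sigma,\tau)=(g_1g_2^{-1},g_2g_3^{-1})$. Each flattening has six minors in their span, and the monomial $(\sigma,\tau)$ occurs in the three minors labelled $\tau$, $\sigma\tau$ and $\sigma$. After normalizing signs, a linear relation among the $18$ minors is a triple of functions $a,b,c:S_3\to\kk$ with
$$a(\tau)+b(\sigma\tau)+\sgn(\tau)c(\sigma)=0\qquad\text{for all }\sigma,\tau .$$
Such a triple is determined by $a(1)$, $c(1)$ and $\tilde c=c-c(1)$. The only condition is the cocycle identity $\tilde c(\sigma\tau)=\sgn(\tau)\tilde c(\sigma)+\tilde c(\tau)$. The space of cocycles has dimension $1$ for $p=0$. It has dimension $2$ for $p=3$, because $S_3$ is the affine group of $\mathbb F_3$. So the minors span a space of dimension $15$ for $p=0$, but of dimension $14$ for $p=3$. One third of a suitable integral combination of minors therefore lies in $I_{\mm,\uu}$ but not in $J_{\mm,\uu}$ when $p=3$. (Moorhouse \cite{Moorhouse} computes ranks of $3$-nets in a similar way.)
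\end{example}

Our first main result shows that, for ranks less than $p$, the behaviour is governed by the single number $h(\uu)$ and does not depend on $\mm$.

\begin{theorem}\label{thm:main}
Let $p>0$, and assume $u_i<p$ for all $i$. Then
$$Y_{\mm,\uu}\text{ is Cohen-Macaulay}\iff h(\uu)\le 2p-3 .$$
Moreover:

{\rm(a)} If $h(\uu)\le2p-4$, then $J_{\mm,\uu}$ is prime. If $h(\uu)=2p-3$, then $J_{\mm,\uu}$ is not radical.

{\rm(b)} If $h(\uu)\le 2p-3$, then $Y_{\mm,\uu}$ is strongly $F$-regular, hence normal. If $h(\uu)=2p-2$, then $Y_{\mm,\uu}$ is not normal.
\end{theorem}

The second main result treats three flattenings of equal rank, with no bound on the rank.

\begin{theorem}\label{thm:cube}
Let $p>0$, $n=3$, $\uu=(u,u,u)$, and let $m_1,m_2,m_3>u$ be arbitrary.

{\rm(a)} If $p\ge5$, then $Y_{\mm,\uu}$ is Cohen-Macaulay if and only if $3u\le2p$.

{\rm(b)} If $u\ge p+2$, or if $p=2$ and $u\ge3$, then $J_{\mm,\uu}$ is not radical, and $Y_{\mm,\uu}$ is neither normal nor Cohen-Macaulay.
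\end{theorem}

The proofs are completed in \S\ref{subsection:proofs}. As a consequence, the Gr\"obner theory of \cite{FK,IL,Li} stops at two flattenings, even in characteristic zero.

\begin{corollary}\label{cor:GB}
Let $n=3$, $\uu=(u,u,u)$ and $m_1,m_2,m_3>u$.

{\rm(a)} If $u\ge2$, the natural generators of $J_{\mm,\uu}$ do not form a Gr\"obner basis for any monomial order over any field.

{\rm(b)} If $u\ge3$ and $p=0$, then $I_{\mm,\uu}$ has no Gr\"obner basis of monic polynomials with integer coefficients whose leading terms generate the Stanley-Reisner ideal of a shellable complex.
\end{corollary}

As in \cite{LW,Lorincz}, we study $Y_{\mm,\uu}$ through a vector bundle on a product of Grassmannians. The obstruction comes from Frobenius twists. The twist of the tautological bundle has cohomology in degree $h(\uu)$, and it enters the $p$-th symmetric power with a homological shift of $2p-2$. To track it we play the Koszul and de Rham complexes against each other. This device is due to Franjou, Lannes and Schwartz \cite{FLS} and to Friedlander and Suslin \cite{FS}, who used it to compute $\Ext$ groups of functors.

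The sections are arranged as follows. In \S2 we construct a spectral sequence that compares $J_{\mm,\uu}$, $I_{\mm,\uu}$ and the normalization. In \S3 we prove vanishing results, and in \S4 nonvanishing results. In \S5 we use transversal slices to detect the Cohen-Macaulay property and finish the proofs. In \S6 we give examples, prove Corollary \ref{cor:GB}, and list the cases that remain open.

\section{Kernel bundles}

\subsection{Notations}
In \S\S2--5 we assume $p>0$. A \emph{functor} is a strict polynomial functor \cite{FS} in one or in $n$ variables. We write $S_\lambda$ for the Schur functor, with $S_{(d)}=\Sym^d$ and $S_{(1^d)}=\Lambda^d$. We write $\Gamma^d$ for the divided power, $M^{(1)}$ for the Frobenius twist of $M$, and $\Fr$ for the functor $V\mapsto V^{(1)}$. A \emph{good filtration} is a filtration whose quotients are Schur functors, or dual Weyl modules in the case of representations. Let $\Omega^j_d=\Sym^{d-j}\otimes\Lambda^j$.

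We use the following standard facts.

\smallskip
\noindent{\bf(F1)} (Kempf vanishing \cite[II.4]{Jantzen}.) Let $Q$ be the tautological quotient bundle of rank $u$ on the Grassmannian $\Gr$ of quotients of $V$. If $\lambda$ has at most $u$ parts, then $S_\lambda V\to H^0(\Gr,S_\lambda Q)$ is an isomorphism and the higher cohomology of $S_\lambda Q$ vanishes. Otherwise $S_\lambda Q=0$.

\smallskip
\noindent{\bf(F2)} (\cite{ABW}, \cite[II.4.21]{Jantzen}.) Tensor products preserve good filtrations. The functor $\Sym^d(V\otimes V')$ has a filtration with quotients $S_\lambda V\otimes S_\lambda V'$, one for each partition $\lambda$ of $d$. The functor $\Lambda^d(V\otimes V')$ has a filtration with quotients $S_\lambda V\otimes K_{\lambda'}V'$, where $K_{\lambda'}$ is the Weyl functor of the conjugate partition and $K_{(d)}=\Gamma^d$.

\smallskip
\noindent{\bf(F3)} (\cite[\S4]{FS}.) For $d\geq1$ the Koszul complex $0\to\Omega^d_d\to\cdots\to\Omega^0_d\to0$ is exact. The de Rham complex $0\to\Omega^0_d\to\cdots\to\Omega^d_d\to0$ is exact if $p\nmid d$. If $d=pl$, its $j$-th cohomology is $(\Omega^j_l)^{(1)}$ for $0\le j\le l$ and is zero for $j>l$.

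\smallskip
\noindent{\bf(F4)} (\cite{FLS}, \cite[\S4]{FS}.) The de Rham differential on the Koszul cycles gives an exact sequence
$$0\to\Fr\to S_{(p)}\to S_{(p-1,1)}\to\cdots\to S_{(1^p)}\to0 .$$

Let $\Phi=(\Phi^j)_{j\ge0}$ be a cohomological $\delta$-functor such that, on each object, only finitely many $\Phi^j$ are nonzero. All $\delta$-functors below have this property. Put
$$\tp(F):=\max\{j\ |\ \Phi^j(F)\ne0\},$$
with $\max\emptyset=-\infty$. For an exact sequence $0\to F'\to F\to F''\to0$ we have
\begin{equation}\label{eq:top}
\tp F\le\max(\tp F',\tp F''),\qquad \tp F''\le\max(\tp F,\ \tp F'-1).
\end{equation}

\subsection{The bundles $\cK_S$}
Let $\dim V_i=m_i$, so that $\kk[X]=\Sym(V_1\otimes\cdots\otimes V_n)$. We denote the functor $(V_1,\dots,V_n)\mapsto V_1\otimes\cdots\otimes V_n$ by $W$. Let $\GG$ be the product of the Grassmannians of rank $u_i$ quotients of $V_i$, with tautological quotients $Q_i$. Let $Z$ be the total space of $(Q_1\otimes\cdots\otimes Q_n)^*$. Its points are a tensor $T$ together with subspaces $L_i\subset V_i^*$ of dimension $u_i$ such that $T\in L_1\otimes\cdots\otimes L_n$.

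The projection $\pi:Z\to Y_{\mm,\uu}$ is proper and surjective, and $Z$ is smooth and irreducible. So $I_{\mm,\uu}$ is prime, and it is the kernel of
$$\rho:\kk[X]\longrightarrow H^0(Z,\cO_Z)=\bigoplus_{d\geq0}H^0\big(\GG,\Sym^d(Q_1\otimes\cdots\otimes Q_n)\big).$$
We say that $(\mm,\uu)$ \emph{satisfies} (V) if $\rho$ is surjective and $H^j(Z,\cO_Z)=0$ for $j>0$.

For a functor $F$ in $n$ variables, write $F(V)=F(V_1,\dots,V_n)$ and $F(Q)=F(Q_1,\dots,Q_n)$. Define subbundles of $F(V)\otimes\cO_\GG$ by
$$\aligned
\cN(F)&:=\ker\big(F(V)\otimes\cO\to F(Q)\big),\\
\cK_i(F)&:=\ker\big(F(V)\otimes\cO\to F(V_1,\dots,Q_i,\dots,V_n)\big),\\
\cK_S(F)&:=\bigcap_{i\in S}\cK_i(F)\qquad\text{for }S\subseteq[n]=\{1,\dots,n\},
\endaligned$$
with $\cK_\emptyset(F)=F(V)\otimes\cO$. For $n=1$ we write $\cK(F)$ for $\cK_1(F)$.

Locally on $\GG$ we can split $V_i=Q_i\oplus R_i$ and grade $F(V)$ by the degrees in $R_1,\dots,R_n$. Then $\cK_S(F)$ is the sum of the components that have positive degree in $R_i$ for every $i\in S$. Hence $\cK_S$ and $\cN$ are exact in $F$. Also the Mayer-Vietoris complex
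\begin{equation}\label{eq:MV}
0\to\cK_{[n]}(F)\to\cdots\to\bigoplus_{|S|=2}\cK_S(F)\to\bigoplus_i\cK_i(F)\to F(V)\otimes\cO\to F(Q)\to0
\end{equation}
is exact, because on each component of nonzero degree it is the augmented chain complex of a nonempty simplex. For an exterior tensor product $F=F_1\boxtimes\cdots\boxtimes F_n$, the bundle $\cK_S(F)$ is the exterior product of the $\cK(F_i)$ for $i\in S$ and of trivial bundles for $i\notin S$.

\begin{lemma}\label{lem:one}
Let $n=1$, $\dim V=m$ and $1\le u<m$.

{\rm(a)} If $F$ has a good filtration, then $H^j(\cK(F))=0$ for $j>0$. The space $H^0(\cK(S_\lambda))$ is $S_\lambda V$ if $\lambda$ has more than $u$ parts, and is zero otherwise.

{\rm(b)} If $u<p$, then $H^j(\cK(\Fr))\neq0$ exactly for $j=u$. The highest nonzero cohomology of $Q^{(1)}$ is in degree $u-1$.
\end{lemma}
\begin{proof}
Part (a) follows from (F1). By (a) and (F4), $H^*(\cK(\Fr))$ is the cohomology of the complex
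$$S_{(p-u,1^u)}V\to\cdots\to S_{(1^p)}V,$$
whose first term is in degree $u$. This complex is exact except at its first term. The weight $(p-u,1^u)$ occurs in the first term, since $m>u$, and it does not occur in the next term. So the first kernel is nonzero. For the last assertion, note that $H^j(Q^{(1)})\cong H^{j+1}(\cK(\Fr))$ for $j\ge1$ and that $H^0(Q^{(1)})\neq0$.
\end{proof}

\subsection{A spectral sequence}
Fix $d$ and take $F=\Sym^dW$ in \eqref{eq:MV}. We get a spectral sequence
\begin{equation}\label{eq:SS}
E_1^{-s,j}=\bigoplus_{|S|=s}H^j\big(\GG,\cK_S(\Sym^dW)\big)\ \Longrightarrow\ H^{j-s}(Z,\cO_Z)_d .
\end{equation}
Here $E_1^{0,0}=\kk[X]_d$, the edge map is $\rho$, and $E_1^{0,j}=0$ for $j>0$. The space $H^0(\cK_i(\Sym^dW))$ consists of the forms of degree $d$ that vanish wherever $A_i$ has rank at most $u_i$. By the classical theory it is the degree $d$ part of the ideal of $(u_i+1)$-minors of $A_i$. Therefore
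$$E_2^{0,0}=(\kk[X]/J_{\mm,\uu})_d,\qquad E_\infty^{0,0}=(\kk[X]/I_{\mm,\uu})_d .$$

\begin{lemma}\label{lem:read}
In degree $d$ the following hold.

{\rm(a)} If $E_1^{-s,j}=0$ whenever $j\ge s\ge1$, then $\rho$ is surjective and $H^j(Z,\cO_Z)=0$ for $j>0$.

{\rm(b)} If $E_1^{-s,s-1}=0$ for all $s\ge2$, then $J_{\mm,\uu}=I_{\mm,\uu}$.

{\rm(c)} If $E_1^{-n,n-1}\ne0$ and $E_1^{-s,s}=0$ for $0<s<n$, then $J_{\mm,\uu}\ne I_{\mm,\uu}$.

{\rm(d)} If $E_1^{-n,n}\neq0$ and $E_1^{-s,s+1}=0$ for $0<s<n$, then $\rho$ is not surjective.
\end{lemma}
\begin{proof}
In (a), the only term of nonnegative total degree is $E_1^{0,0}$. In (b), no differential after the first one hits the position $(0,0)$.

No differential hits the column $-n$. In (c), the term $E^{-n,n-1}$ cannot survive, since the abutment vanishes in degree $-1$. The only differential that can remove it is $d_n:E_n^{-n,n-1}\to E_n^{0,0}$. So $d_n\ne0$, and $E_\infty^{0,0}$ is a proper quotient of $E_2^{0,0}$. In (d), all differentials leaving $E^{-n,n}$ vanish. So this term is a nonzero subquotient of the cokernel of $\rho$.
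\end{proof}

\section{Vanishing}

\subsection{Frobenius twists}
The next lemma is a form of the bound of Friedlander and Parshall \cite{FP} on good filtration dimension.

\begin{lemma}\label{lem:twist}
Let $\dim U=u\le p$. Let $\Phi$ be a $\delta$-functor on finite dimensional polynomial $\GL(U)$-modules such that $\tp(S_\lambda U)\le0$ for all $\lambda$. If $M$ is a polynomial module of degree $\ell$, then
$$\tp(U^{\otimes a}\otimes M^{(1)})\le\ell(u-1)\qquad\text{for all }a\ge0.$$
\end{lemma}
\begin{proof}
Call a partition $\mu$ with at most $u$ parts regular if no $\mu_i-\mu_j+j-i$ with $i<j\le u$ is divisible by $p$. For such $\mu$ put
$$\delta(\mu)=\sum_{i<j}\Big\lfloor\frac{\mu_i-\mu_j+j-i}{p}\Big\rfloor\ge0 .$$
Let $L(\mu)\subseteq S_\mu U$ be the simple socle. By the strong linkage principle \cite[II.6.13 and II.6.6]{Jantzen}, each composition factor $L(\mu')$ of $S_\mu U/L(\mu)$ has $\mu'$ regular and $\delta(\mu')<\delta(\mu)$. The module $U^{\otimes a}\otimes S_\mu U$ has a good filtration. So the long exact sequence and induction on $\delta(\mu)$ give $\tp(U^{\otimes a}\otimes L(\mu))\le\delta(\mu)$.

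We may assume that $M=L(\nu)$ is simple, so that $M^{(1)}=L(p\nu)$. Since $u\le p$, the partition $p\nu$ is regular, and $\delta(p\nu)=\sum_{i<j}(\nu_i-\nu_j)\le\ell(u-1)$.
\end{proof}

\subsection{Symmetric powers}
In this subsection $\Sym^d$, $\Lambda^d$ and $\Omega^j_d$ are applied to $W$.

\begin{lemma}\label{lem:induction}
Let $\Phi$ be a $\delta$-functor on functors in $n$ variables, and let $t$ be an integer. Assume that
$$\tp(W^{\otimes a}\otimes M^{(1)})\le t+\ell(2p-2)$$
for all $a,\ell\ge0$ and all functors $M$ homogeneous of degree $\ell$ in each variable. Then $\tp(\Sym^d)\le t$ for all $d$.
\end{lemma}
\begin{proof}
Consider the functors
$$F=M^{(1)}\otimes\Sym^{d_1}\otimes\cdots\otimes\Sym^{d_a}\otimes\Lambda^{e_1}\otimes\cdots\otimes\Lambda^{e_b},$$
with $M$ as above and all $d_i,e_j\ge1$. We prove that
\begin{equation}\label{eq:claim}
\tp F\le\beta(F):=t+\ell(2p-2)+\sum_j(e_j-1)
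\end{equation}
by induction on $c(F)=\sum_i(d_i-1)+\sum_j(e_j-1)$. The case $c(F)=0$ is the hypothesis.

If $c(F)>0$, then $F$ is $F'\otimes\Sym^d$ or $F'\otimes\Lambda^d$ for some $d\ge2$. We treat these two functors together. Put
$$\beta=\beta(F'),\qquad x=\tp(F'\otimes\Sym^d),\qquad y=\tp(F'\otimes\Lambda^d).$$
We must show that $x\le\beta$ and $y\le\beta+d-1$. By induction,
\begin{equation}\label{eq:middle}
\tp(F'\otimes\Omega^j_d)\le\beta+j-1\qquad\text{for }0<j<d .
\end{equation}
The Koszul complex is a left resolution of $\Sym^d$ with $\Omega^j_d$ in position $j-1$. So \eqref{eq:top} and \eqref{eq:middle} give
\begin{equation}\label{eq:x}
x\le\max\big(\beta,\ y-(d-1)\big).
\end{equation}

Let $\mathcal H^j$ be the cohomology of the de Rham complex. Note that $\mathcal H^d=0$. Applying \eqref{eq:top} to its cycles and boundaries, we see that $y$ is at most the largest of the numbers
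$$\tp(F'\otimes\Omega^j_d)-(d-1-j),\qquad \tp(F'\otimes\mathcal H^j)-(d-j)\qquad(0\le j<d).$$
The first number is $x-(d-1)$ for $j=0$, and is at most $\beta+d-2$ for $j>0$. If $\mathcal H^j\ne0$, then $d=pl$, $j\le l$ and $\mathcal H^j=(\Omega^j_l)^{(1)}$. This factor can be absorbed into $M^{(1)}$, so by induction the second number is at most
$$\beta+l(2p-2)-(pl-l)=\beta+d-l\le\beta+d-1 .$$
Hence
\begin{equation}\label{eq:y}
y\le\max\big(x-(d-1),\ \beta+d-1\big).
\end{equation}
Together, \eqref{eq:x} and \eqref{eq:y} give $x\le\max(\beta,\ x-2(d-1))$. Since $x<\infty$ and $d\ge2$, we get $x\le\beta$. Then $y\le\beta+d-1$ by \eqref{eq:y}.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Assume $u_i\le p$ for all $i$, and $h:=h(\uu)\le2p-2$.

{\rm(a)} $H^j(\GG,\cK_S(\Sym^dW))=0$ for $j>\max(0,\ |S|+h-2p+2)$.

{\rm(b)} $H^0(Z,\cO_Z)$ has a good filtration as a module over $\prod_i\GL(V_i)$.
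\end{proposition}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:induction}. We may assume that $M$ is simple. Then it is an exterior product of functors $M_i$ of degree $\ell$ in one variable, and so $W^{\otimes a}\otimes M^{(1)}$ is the exterior product of the functors $F_i(V)=V^{\otimes a}\otimes M_i(V)^{(1)}$.

(a) Take $\Phi^j=H^j(\GG,\cK_S(-))$ and $t=\max(0,|S|+h-2p+2)$. If $\ell=0$, then $\tp\le0\le t$ by Lemma \ref{lem:one}(a) and the K\"unneth formula. Let $\ell\ge1$. By (F1) and Lemma \ref{lem:twist}, $F_i(Q_i)$ has no cohomology above degree $\ell(u_i-1)$. So $\cK(F_i)$ has none above degree $\ell(u_i-1)+1$. Thus
$$\tp(W^{\otimes a}\otimes M^{(1)})\le|S|+\ell h\le|S|+h+(\ell-1)(2p-2)\le t+\ell(2p-2).$$

(b) Let $\dim U_i=u_i$, and let $\Delta$ be a Weyl module of $H=\prod_i\GL(U_i)$. Take $\Phi^j(F)=\Ext^j_H(\Delta,F(U_1,\dots,U_n))$ and $t=0$. Lemma \ref{lem:twist} and the K\"unneth formula give $\tp(W^{\otimes a}\otimes M^{(1)})\le\ell h\le\ell(2p-2)$. So $\Ext^1_H(\Delta,\Sym^d(\bigotimes U_i))=0$ for every $\Delta$. By Donkin's criterion \cite[II.4.16]{Jantzen}, $\Sym^d(\bigotimes U_i)$ has a good filtration. The bundle $\Sym^d(\bigotimes Q_i)$ is therefore filtered by bundles $\bigotimes S_{\lambda^i}Q_i$, and (F1) finishes the proof.
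\end{proof}

\begin{corollary}\label{cor:positive}
Assume $u_i\le p$ for all $i$. If $h(\uu)\le2p-3$, then {\rm(V)} holds and $Y_{\mm,\uu}$ is strongly $F$-regular, hence normal and Cohen-Macaulay. If $h(\uu)\le2p-4$, then also $J_{\mm,\uu}=I_{\mm,\uu}$.
\end{corollary}
\begin{proof}
The property (V) and the equality of ideals follow from Proposition \ref{prop:vanishing}(a) and Lemma \ref{lem:read}(a),(b). By (V) and Proposition \ref{prop:vanishing}(b), the coordinate ring of $Y_{\mm,\uu}$ has a good filtration.

We now use \cite[Theorem 1.1]{Lorincz}. Let $G$ be a connected reductive group with a standard Levi subgroup $L$, and let $\Delta_L(\lambda)\subseteq\Delta_G(\lambda)$ be the Weyl modules of a dominant weight $\lambda$. The theorem says that $G\cdot\Delta_L(\lambda)$ is strongly $F$-regular if its coordinate ring has a good filtration. The variety $Y_{\mm,\uu}$ has this form, with $G=\prod\GL_{m_i}$, $\Delta_G(\lambda)=\bigotimes\kk^{m_i}$ and $\Delta_L(\lambda)=\bigotimes\kk^{u_i}$.
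\end{proof}

\section{Nonvanishing}

\subsection{Degree $p$}
\begin{lemma}\label{lem:degree p}
Let $\Phi$ be a $\delta$-functor on functors in $n$ variables with $\tp(W^{\otimes p})\le0$. If $g:=\tp(W^{(1)})\ge2p-1$, then $\Phi^{g-2p+2}(\Sym^pW)\ne0$.
\end{lemma}
\begin{proof}
For $0<j<p$ the functor $\Omega^j_p$, applied to $W$, is a direct summand of $W^{\otimes p}$. So it is $\Phi$-acyclic. Let $\mathcal B\subset\mathcal Z\subset\Omega^1_p$ be the de Rham boundaries and cycles. By (F3) there are exact sequences
$$0\to\Lambda^p\to\Omega_p^{p-1}\to\cdots\to\Omega^1_p\to\Sym^p\to0,$$
$$0\to\mathcal Z\to\Omega^1_p\to\cdots\to\Omega_p^{p-1}\to\Lambda^p\to0 .$$
Dimension shifting gives
\begin{equation}\label{eq:shift}
\Phi^j(\Sym^p)\cong\Phi^{j+2p-2}(\mathcal Z)\qquad\text{for }j\ge1 .
\end{equation}
Again by (F3), we have exact sequences
$$0\to W^{(1)}\to\Sym^p\to\mathcal B\to0,\qquad 0\to\mathcal B\to\mathcal Z\to W^{(1)}\to0 .$$
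Put $x=\tp(\Sym^p)$. Then $\tp\mathcal B\le\max(x,g-1)$ and $\tp\mathcal Z\le\max(x,g)$. If $x\ge g$, this contradicts \eqref{eq:shift} with $j=x$. So $x<g$ and $\tp\mathcal B<g$. Hence $\Phi^g(\mathcal Z)\cong\Phi^g(W^{(1)})\neq0$, and \eqref{eq:shift} gives the claim.
\end{proof}

\begin{proposition}\label{prop:degree p}
Assume $u_i<p$ for all $i$, and put $h=h(\uu)$.

{\rm(a)} If $h\ge2p-2$, then {\rm(V)} fails. If $h=2p-2$, then $\rho$ is not surjective.

{\rm(b)} If $h=2p-3$, then $J_{\mm,\uu}\ne I_{\mm,\uu}$.

\noindent In each case the failure occurs in degree $p$.
\end{proposition}
\begin{proof}
(a) Take $\Phi^j=H^j(\GG,\cN(-))$. Then $\Phi^1(F)$ is the cokernel of $F(V)\to H^0(F(Q))$, and $\Phi^{j+1}(F)=H^j(F(Q))$ for $j\ge1$. By Lemma \ref{lem:one} and the K\"unneth formula, $\tp(W^{\otimes p})\le0$ and $\tp(W^{(1)})=h+1$. Lemma \ref{lem:degree p} gives $\Phi^{h-2p+3}(\Sym^pW)\ne0$, which is the assertion.

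(b) Take $\Phi^j=H^j(\GG,\cK_{[n]}(-))$. By Lemma \ref{lem:one}, $\tp(W^{\otimes p})\le0$ and $\tp(W^{(1)})=\sum u_i=2p-3+n\geq 2p-1$. Lemma \ref{lem:degree p} gives $E_1^{-n,n-1}\ne0$ in \eqref{eq:SS} for $d=p$. By Proposition \ref{prop:vanishing}(a), $E_1^{-s,s}=0$ for $s>0$. Now apply Lemma \ref{lem:read}(c).
\end{proof}

\subsection{Degree $u+1$}
For three flattenings and $p=2,3$, the condition $u_i<p$ leaves too little room. We therefore also compute \eqref{eq:SS} in the first degree where minors occur. The bar complex used below goes back to Akin \cite{Akin}. Closely related complexes of binomial coefficients appear in the work of Raicu and VandeBogert \cite{RV}.

Let $D$ be the divided power algebra on one variable of weight $1$. It is the tensor product of the algebras $\kk[y_e]/(y_e^p)$ for $e\ge0$, where $y_e$ has weight $p^e$. Hence
\begin{equation}\label{eq:Tor}
\sum_{l,d}\dim\Tor^D_l(\kk,\kk)_d\ z^lt^d=\prod_{e\ge0}\frac{1+zt^{p^e}}{1-z^2t^{p^{e+1}}}.
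\end{equation}

\begin{proposition}\label{prop:first degree}
Let $n=3$, $\uu=(u,u,u)$ and $d=u+1$. In \eqref{eq:SS} we have $E_1^{-s,j}=0$ for $s\le2$ and $j>0$, and
$$E_1^{-3,j}\cong\Lambda^dV_1\otimes\Lambda^dV_2\otimes\Lambda^dV_3\otimes\Tor^D_{d-j}(\kk,\kk)_d .$$
Consequently, if $(p,u)=(2,3)$ or $(3,5)$, then $J_{\mm,\uu}\neq I_{\mm,\uu}$ and $\rho$ is not surjective.
\end{proposition}
\begin{proof}
Among the partitions of $d$, only $(1^d)$ has more than $u$ parts. So $\cK(S_\lambda)$ has no cohomology for $\lambda\neq(1^d)$, while $\cK(\Lambda^d)=\Lambda^dV\otimes\cO$.

By (F2) and the K\"unneth formula, if $1\in S$ we may replace $\Sym^dW$ by $\Lambda^dV_1\otimes\Lambda^d(V_2\otimes V_3)$ without changing the cohomology of $\cK_S$. If also $2\in S$, we may replace it further by $\Lambda^dV_1\otimes\Lambda^dV_2\otimes\Gamma^dV_3$. By symmetry this proves the first assertion. It also shows that
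$$E_1^{-3,j}=\Lambda^dV_1\otimes\Lambda^dV_2\otimes H^j(\cK(\Gamma^d)).$$

The exterior algebra is Koszul, so the weight $d$ part of its reduced bar complex is an exact sequence
$$0\to\Gamma^d\to B_d\to B_{d-1}\to\cdots\to B_1\to0,\qquad B_l=\bigoplus\Lambda^{a_1}\otimes\cdots\otimes\Lambda^{a_l}.$$
The sum is over all $a_i\ge1$ with $\sum a_i=d$. Each summand $F$ has a good filtration in which $\Lambda^d$ occurs once. By Lemma \ref{lem:one}(a), $\cK(F)$ has cohomology only in degree $0$, and $H^0(\cK(F))$ has the dimension of $\Lambda^dV$. Since $\Lambda^dQ=0$, this space contains the image of the injective comultiplication $\Lambda^dV\to F(V)$, and so equals it.

The composite $\Lambda^{a+b}\to\Lambda^a\otimes\Lambda^b\to\Lambda^{a+b}$ is multiplication by $\binom{a+b}{a}$. Therefore $H^0(\cK(B_\bullet))$ is $\Lambda^dV$ tensored with the weight $d$ part of the reduced bar complex of $D$. As $B_l$ lies in cohomological degree $d-l$, the formula follows.

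By \eqref{eq:Tor}, the groups $\Tor^D_{d-2}(\kk,\kk)_d$ and $\Tor^D_{d-3}(\kk,\kk)_d$ are both nonzero for $(p,d)=(2,4)$ and for $(p,d)=(3,6)$. The last assertion follows from Lemma \ref{lem:read}(c),(d).
\end{proof}

\section{Slices and the Cohen-Macaulay property}

\subsection{Transversal slices}
Let $\TT=V_1^*\otimes\cdots\otimes V_n^*$. The \emph{multilinear rank} of $T\in\TT$ is the vector of the ranks of its flattenings. A vector $\bs=(s_1,\dots,s_n)$ of nonnegative integers is \emph{admissible} if $s_i\le\prod_{j\ne i}s_j$ for all $i$. In that case a general tensor in $\bigotimes\kk^{s_i}$ has multilinear rank $\bs$. In particular, if $\uu$ is admissible, then $\pi$ is birational and $H^0(Z,\cO_Z)$ is the normalization of $\kk[X]/I_{\mm,\uu}$.

Let $\bs\le\uu$, and let $T_0\in\bigotimes\kk^{s_i}$ have multilinear rank $\bs$. Write $V_i^*=\kk^{s_i}\oplus E_i$. Then
$$\TT=\bigoplus_{S\subseteq[n]}\TT_S,\qquad \TT_S=\bigotimes_{i\in S}E_i\otimes\bigotimes_{i\notin S}\kk^{s_i}.$$
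For each $i$, choose a set $C_i$ of $s_i$ columns on which the $i$-th flattening of $T_0\in\TT_\emptyset$ has a nonzero maximal minor. Let $B\subseteq\TT_\emptyset$ be the open set where these $n$ minors are nonzero. Let $\Sigma\subseteq\bigoplus_{S\ne\emptyset}\TT_S$ be the subspace on which, for each $i$, the component $T_{\{i\}}$ vanishes in the columns $C_i$.

The unipotent group $N=\prod_i\Hom(\kk^{s_i},E_i)$ acts on $\TT$. An element $(\nu_i)$ fixes the component $T_\emptyset$ and adds $\nu_i\circ T_\emptyset$ to $T_{\{i\}}$. Therefore the action gives an isomorphism
\begin{equation}\label{eq:slice}
N\times B\times\Sigma\ \cong\ \{T\in\TT\ |\ T_\emptyset\in B\}.
\end{equation}

For $T\in B\times\Sigma$, the columns $C_i$ of the $i$-th flattening form a basis of $\kk^{s_i}$. So over $B\times\Sigma$ the tautological subspaces on $Z$ have the form $L_i=\kk^{s_i}\oplus L_i'$ with $L_i'\subseteq E_i$. Let $\GG'$ be the product of the Grassmannians of $(u_i-s_i)$-dimensional subspaces of $E_i$. Then the preimage of $B\times\Sigma$ in $Z$ is $B\times Z'$, where $Z'\subseteq\GG'\times\Sigma$ is the vector bundle
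\begin{equation}\label{eq:bundle}
\bigoplus_{S\ne\emptyset}\Big(\bigotimes_{i\in S}L_i'\Big)^{\oplus c_S}.
\end{equation}
Here $c_S=\prod_{j\notin S}s_j$ for $|S|\ge2$, and $c_{\{i\}}=\prod_{j\ne i}s_j-s_i$. In particular $c_{[n]}=1$.

Let $Y'\subseteq\Sigma$ be the reduced image of $Z'$. Over the open set \eqref{eq:slice}, the map $\pi$ is the product of $Z'\to Y'$ with the identity of $N\times B$.

\begin{lemma}\label{lem:inherit}
Let $\bs$ be admissible, with $s_i<u_i$ for all $i$. If one of the following statements holds for $(\mm-\bs,\uu-\bs)$, then it holds for $(\mm,\uu)$:
$$\text{{\rm(V)} fails;}\qquad \rho\text{ is not surjective;}\qquad J\ne I.$$
\end{lemma}
\begin{proof}
The map $\kk[\Sigma]\to H^0(Z',\cO)$ and the groups $H^j(Z',\cO)$ are multigraded by the summands of \eqref{eq:bundle}. The part that involves only the summand $S=[n]$ is the corresponding map, or group, for $(\mm-\bs,\uu-\bs)$. With the product decomposition above, this proves the first two cases.

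For the third, take $f\in I_{\mm-\bs,\uu-\bs}\setminus J_{\mm-\bs,\uu-\bs}$. View it as a function of the component $T_{[n]}$ on $B\times\Sigma$. It vanishes on $B\times Y'$. Suppose that $J_{\mm,\uu}$ is radical. By \eqref{eq:slice}, its restriction to $B\times\Sigma$ is then radical, and so contains $f$.

Now restrict further to the tensors $T_0+T'$ with $T'\in\TT_{[n]}$. Apart from zero columns, their $i$-th flattening is block diagonal. One block is constant of rank $s_i$, and the other is the flattening of $T'$. So $J_{\mm,\uu}$ restricts to $J_{\mm-\bs,\uu-\bs}$, and this ideal contains $f$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:CM}
If $\uu$ is admissible and $Y_{\mm,\uu}$ is Cohen-Macaulay, then {\rm(V)} holds.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the cone of $\cO_{Y_{\mm,\uu}}\to R\pi_*\cO_Z$. Since $Y_{\mm,\uu}$ is affine, (V) says that $\mathcal C=0$. Suppose that $\mathcal C\neq0$. Choose a tensor in its support whose multilinear rank $\bs$ has $\sum s_i$ maximal. After a change of bases, we can take this tensor to be $T_0$ in the construction above.

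Let $R=\kk[Y']$, with irrelevant ideal $\mathfrak m$, and let $C$ be the cone of $R\to R\Gamma(Z',\cO)$. On the open set \eqref{eq:slice}, $\mathcal C$ is the pullback of $C$. So $C\ne0$.

For $T'\in\Sigma$, the column space of the $i$-th flattening of $T_0+T'$ contains $\kk^{s_i}$. If equality holds for all $i$, then $T'=0$. By the choice of $\bs$, it follows that $C$ is supported at the origin. Thus its cohomology modules have finite length. They lie in nonnegative degrees for the standard grading.

Let $e$ be the rank of the bundle \eqref{eq:bundle}, and let $b=\dim\GG'$. Since $\pi$ is birational, $\dim R=b+e$. If $b=0$, then $Z'\to Y'$ is an isomorphism and $C=0$. So $b\ge1$. Then also $e\ge1$, since for $e=0$ the variety $Y'$ would be a point.

The fibre of $Z'\to Y'$ over the origin is the zero section. The local cohomology of $\cO_{Z'}$ along the zero section lies in degrees at most $-e$. Hence $R\Gamma_{\mathfrak m}R\Gamma(Z',\cO)$ vanishes in nonnegative degrees. The triangle defining $C$ now gives
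$$H^j(C)\cong H^{j+1}_{\mathfrak m}(R)_{\ge0}\qquad\text{for all }j.$$

Each graded piece of the direct image of $\cO_{Z'}$ on $\GG'$ is a quotient of a trivial bundle. As $H^b(\GG',\cO)=0$, we get $H^j(Z',\cO)=0$ for $j\geq b$. So $H^j(C)\ne0$ for some $j\le b-1$. Then $H^{j+1}_{\mathfrak m}(R)\ne0$ with $j+1\le b<\dim R$. Therefore $R$ is not Cohen-Macaulay. Neither is the open subset $N\times B\times Y'$ of $Y_{\mm,\uu}$, a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}\label{subsection:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The positive assertions are Corollary \ref{cor:positive}. The case $h(\uu)=2p-3$ of (a) is Proposition \ref{prop:degree p}(b).

Let $h(\uu)\ge2p-2$. For each $i$ we have
$$\prod_{j\ne i}u_j\ge1+\sum_{j\ne i}(u_j-1)\ge1+(2p-2)-(p-2)>u_i ,$$
so $\uu$ is admissible. By Proposition \ref{prop:degree p}(a), (V) fails. So $Y_{\mm,\uu}$ is not Cohen-Macaulay, by Proposition \ref{prop:CM}. If $h(\uu)=2p-2$, then $\rho$ is not surjective, so $Y_{\mm,\uu}$ is not normal.
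\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Every vector $(s,s,s)$ is admissible; in particular $\uu$ is.

(a) The inequality $3u\le2p$ is equivalent to $h(\uu)\le2p-3$. So for $u<p$ the statement is Theorem \ref{thm:main}. Let $u\ge p$, so that $3u>2p$. Put $\uu'=(p-1,p-1,p-1)$ and $\bs=\uu-\uu'$. Since $p\ge5$, we have $h(\uu')=3p-6\ge2p-2$. So (V) fails for $(\mm-\bs,\uu')$ by Proposition \ref{prop:degree p}(a), and for $(\mm,\uu)$ by Lemma \ref{lem:inherit}. Now apply Proposition \ref{prop:CM}.

(b) By Proposition \ref{prop:CM}, it suffices to show that $J_{\mm,\uu}\ne I_{\mm,\uu}$ and that $\rho$ is not surjective. For $p=2$ and $u\ge3$, and for $p=3$ and $u\ge5$, this follows from Proposition \ref{prop:first degree} and Lemma \ref{lem:inherit}.

Let $p\ge5$. Choose a triple $\uu'$ whose entries differ by at most $1$ and have sum $2p$, respectively $2p+1$. Its entries are at most $p-1$, and $h(\uu')$ is $2p-3$, respectively $2p-2$. The entries of $\bs=\uu-\uu'$ are at least $3$ and differ by at most $1$, so $\bs$ is admissible. The two assertions follow from Proposition \ref{prop:degree p} and Lemma \ref{lem:inherit}.
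\end{proof}

\section{Examples, Gr\"obner bases, and open questions}

\subsection{Small examples}
\begin{example}
The table lists some small ranks at which the theory breaks down. Each entry holds for all $\mm$ with $m_i>u_i$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$p$ & $J_{\mm,\uu}$ is not radical & $Y_{\mm,\uu}$ is neither normal nor Cohen-Macaulay\\
\hline
$2$ & $(3,3,3)$ & $(3,3,3)$\\
$3$ & $(2,2,2)$ & $(2,2,2,2)$, $(5,5,5)$\\
$5$ & $(3,3,4)$ & $(3,4,4)$\\
$7$ & $(4,5,5)$ & $(5,5,5)$\\
\hline
\end{tabular}
\end{center}
The entry $(2,2,2)$ recovers Example \ref{eg:333}. In that case the variety is still strongly $F$-regular, by Theorem \ref{thm:main}(b), and only the equations change.
\end{example}

\subsection{Gr\"obner bases}
\begin{proof}[Proof of Corollary \ref{cor:GB}]
We use one general fact. Suppose that monic polynomials with integer coefficients form a Gr\"obner basis over $\mathbb Q$. Then their $S$-pairs reduce to zero over $\mathbb Z$. So they form a Gr\"obner basis over every field, and the ideal they generate over $\mathbb Z$ has a free quotient.

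(a) Suppose that the natural generators form a Gr\"obner basis over some field, which we may take to be $\kk$. Their leading terms are squarefree monomials with coefficient $\pm1$. Let $M$ be the ideal these monomials generate. Then $J_{\mm,\uu}=I_{\mm,\uu}$ over $\kk$.

Write $H$ for the Hilbert function of the quotient by an ideal. The ideal $I_{\mm,\uu}$ is the kernel of the parametrization of $Y_{\mm,\uu}$ by a core tensor and three matrices. This parametrization is defined over $\mathbb Z$, so its rank in each degree is largest in characteristic zero. Hence
$$H(M)=H(I_\kk)\le H(I_{\mathbb Q})\le H(J_{\mathbb Q})\le H(M).$$
So the natural generators form a Gr\"obner basis over $\mathbb Q$, and hence in characteristic $3$. Then $J_{\mm,\uu}$ is radical in characteristic $3$. This contradicts Example \ref{eg:333}, in the form of Proposition \ref{prop:degree p}(b), together with Lemma \ref{lem:inherit} for $\bs=(u-2,u-2,u-2)$.

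(b) Such a basis would generate $I_{\mathbb Q}\cap\mathbb Z[X]$. The zero set of this ideal is the image of the proper map $\pi$ defined over $\mathbb Z$. So its reduction modulo $2$ has zero set $Y_{\mm,\uu}$ in characteristic $2$. The initial ideal of the reduction comes from a shellable complex, so the reduction is radical and Cohen-Macaulay. This contradicts Theorem \ref{thm:cube}(b).
\end{proof}

\subsection{Open questions}

\subsubsection{Small characteristic}
For ranks $(u,u,u)$, the results above decide the Cohen-Macaulay property in all cases except three. (For $u=1$, and for $(p,u)=(3,2)$, apply Theorem \ref{thm:main}.)

\noindent{\bf Question}: Is $Y_{\mm,(u,u,u)}$ Cohen-Macaulay when $(p,u)=(2,2)$, $(3,3)$ or $(3,4)$?

\subsubsection{Unbalanced ranks}
The criterion of Theorem \ref{thm:main} needs a hypothesis such as $u_i<p$. If $u_3\ge u_1u_2$, the third rank condition follows from the other two. Then $Y_{\mm,\uu}$ is a double determinantal variety, and it is Cohen-Macaulay for every $p$ by \cite{FK,Li}.

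\noindent{\bf Question}: Which subspace varieties with some $u_i\ge p$ are Cohen-Macaulay?

\subsubsection{The missing equations}
Proposition \ref{prop:degree p} produces equations of degree $p$ that do not lie in the ideal of minors.

\noindent{\bf Question}: When $u_i<p$ for all $i$ and $h(\uu)=2p-3$, is $I_{\mm,\uu}$ generated by the minors together with forms of degree $p$?

\end{document}
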